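\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ek}{E_{\kappa}}
\newcommand{\s}{\underline{s}}
\newcommand{\ra}{\underline{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}

\title[Exponential Maps along Parameter Rays]{On the Topological Dynamics of Exponential Maps along Parameter Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two exponential maps $z\mapsto\exp(z)+\kappa$ on the same parameter ray of bounded address. We prove that they are topologically conjugate on the sets of points whose orbits have bounded imaginary parts. The proof uses a one-dimensional folding model that depends only on the address. It follows that the accumulation set of a dynamic ray of bounded address is determined, up to homeomorphism, by combinatorial data. We also show that Devaney's indecomposable continua for the maps $\lambda\exp(z)$, $\lambda>1/e$, are all homeomorphic, which settles a question of Devaney.
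\end{abstract}
\maketitle

\section{Introduction}

Any two quadratic polynomials on the same parameter ray of the Mandelbrot set are topologically conjugate. Their dynamics is thus described by one piece of combinatorial information, the angle of the ray. We ask how much of this survives in the exponential family $\Ek:z\mapsto\exp(z)+\kappa$.

If $\Ek$ has an attracting or parabolic cycle, then its Julia set has a combinatorial model, a pinched Cantor bouquet \cite{R1}. Rempe \cite{R2} raised the question of a combinatorial model for other ``tame'' exponential maps, and proved that the natural candidate fails. If the singular value $\kappa$ lies on a dynamic ray or is the landing point of one, then uncountably many rays do not land, and accumulate on indecomposable continua instead.

For parameters whose singular value escapes, there is a second difficulty. The real parameters $\kappa>-1$ form a single parameter ray, so they all have the same combinatorics. Yet Douady and Goldberg \cite{DG} showed that no two of these maps are topologically conjugate; see \cite{R1} for further results of this kind. For the same parameters, Devaney \cite{D1} discovered that
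\[ \Lambda_\kappa:=\{z\in\C: 0\le\im\Ek^n(z)\le\pi\text{ for all }n\ge0\}, \]
suitably compactified, is an indecomposable continuum. He asked whether different parameters give homeomorphic continua, and expected that they do not (see \cite{D1,D2}).

We will show that the second difficulty comes entirely from orbits with unbounded imaginary parts. The remaining dynamics, nonlanding rays included, is determined by combinatorics. Set
\[ X_\kappa^N:=\{z\in\C:|\im\Ek^n(z)|\le N\text{ for all }n\ge0\},\qquad
   X_\kappa:=\bigcup_{N>0}X_\kappa^N. \]
Each $X^N_\kappa$ is closed and forward invariant.

\begin{thm}[Conjugacy along Parameter Rays]\label{thm:main}
Let $\kappa$ and $\kappa'$ lie on the parameter ray at a bounded external address $\s$. Then there is a bijection $h:X_\kappa\to X_{\kappa'}$ with
\[ h\circ\Ek=E_{\kappa'}\circ h\qquad\text{and}\qquad h(\kappa)=\kappa'. \]
For every $N$, the restriction of $h$ to $X_\kappa^N$ is a homeomorphism onto a closed subset of some $X_{\kappa'}^{N'}$. The corresponding statement holds for $h^{-1}$.
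\end{thm}

\begin{cor}[Accumulation Sets of Rays]\label{cor:rays}
Let $\kappa$ and $\kappa'$ be as above, and let $\ra$ be a bounded address. Then $h$, extended by $h(\infty)=\infty$, maps the dynamic ray of $\Ek$ at address $\ra$ onto that of $E_{\kappa'}$, and is a homeomorphism between their accumulation sets in $\Ch$. In particular, whether the ray lands depends only on $\s$ and $\ra$.
\end{cor}

The corollary applies to the indecomposable continua at bounded addresses that were constructed by Devaney and Jarque \cite{DJ} for real parameters, and in \cite{R2} for all parameters considered here. It appears to be new even in the real case, where we obtain the answer to Devaney's question.

\begin{thm}[Devaney's Continua]\label{thm:devaney}
Let $\kappa,\kappa'>-1$ be real. Then $\Ek|_{\Lambda_\kappa}$ and $E_{\kappa'}|_{\Lambda_{\kappa'}}$ are topologically conjugate, and the conjugacy extends to a homeomorphism between Devaney's compactifications of these sets.
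\end{thm}

(Devaney uses the maps $\lambda\exp(z)$, which are conjugate to ours by a translation, with $\kappa=\log\lambda$.)

Earlier work on these continua concerns their existence \cite{D1,DJ,DJM,R2}, examples of accumulation sets for postsingularly finite maps \cite{FZ}, and their dimension \cite{HOP}. The conjugacies closest to ours are those of \cite{R1,R3}, which are defined on the points whose orbits stay far from the origin. The orbits that matter here return near the singular value infinitely often, and are not covered by those results.

Our results answer the question from \cite{R2} only in part. We do not treat postsingularly finite parameters, or orbits with unbounded imaginary parts. In view of \cite{DG}, some restriction of the latter kind is necessary.

\subsection*{Idea of the proof}
An orbit with bounded imaginary parts that is far to the right can move further right, or it can jump far to the left. After a jump to real part $-Y$, it comes within $e^{-Y}$ of $\kappa$ and follows the singular orbit, until it separates from it at some large real part $x$. Seen backwards, this excursion folds the $x$-axis: $Y$ is largest when the separation occurs right next to a point of the singular orbit.

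The exact depth of the fold depends on the parameter in a complicated way. However, we lose only a bounded factor if we replace it by $\log(1+x)$. One step earlier, this factor becomes a bounded additive error, which is harmless since the inverse branches contract. After this replacement, the real parts obey a recursion that involves only the model function $F$ below, a minimum, and the function $t\mapsto-\log|t-\tau|$. Here $\tau$ is the potential of the singular value. Two such recursions are \emph{exactly} conjugate, by a homeomorphism of the half-line that commutes with $F$ and reproduces near $\tau$ its own behavior near $\infty$.

The comparison of an exponential map with a real model by means of inverse branches comes from \cite{R1,R3}. For maps of disjoint type, it was used in \cite{R4} to describe Julia continua as inverse limits. The new ingredients are the folds and the change of potential.

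\subsection*{Organization of the article}
Section \ref{sec:rays} recalls the facts about rays that we need and estimates pullbacks along the singular orbit. Section \ref{sec:model} introduces the model and shows that it is independent of the potential. In Section \ref{sec:shadow}, we compare model orbits with true orbits. Theorem \ref{thm:main} is proved in Section \ref{sec:conj}, and its consequences in Section \ref{sec:cons}.

\subsection*{Notation}
We write $F(t):=\exp(t)-1$ for $t\ge0$, and $\Log$ for the principal branch of the logarithm. An external address is a sequence $\ra=r_1r_2\dots$ of integers, and $\sigma$ is the shift. The orbit of a point $z=z_0$ is denoted $z_0,z_1,\dots$. The letter $C$ stands for constants that may change from line to line. The symbol $\square$ marks a result that is cited without proof.

\section{Rays and the Singular Orbit}\label{sec:rays}

\begin{prop}[Dynamic and Parameter Rays \cite{SZ,FS}]\label{prop:rays}
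For every $\kappa\in\C$ and every bounded address $\ra$, there are a number $t_{\ra}^\kappa\ge0$ and an injective curve $g_{\ra}=g_{\ra}^\kappa:(t_{\ra}^\kappa,\infty)\to\C$, the \emph{dynamic ray} at address $\ra$, with the following properties.
\begin{enumerate}
\item[(a)] $\Ek(g_{\ra}(t))=g_{\sigma(\ra)}(F(t))$, and rays at different addresses are disjoint.
\item[(b)] Let $\kappa$ range over a compact set, and let the entries of $\ra$ be bounded by a fixed constant. Then $g^\kappa_{\ra}(t)$ is defined and continuous in $(\kappa,t)$ for all large $t$, and $g^\kappa_{\ra}(t)=t+2\pi ir_1+o(1)$ uniformly as $t\to\infty$.
\item[(c)] Rays are maximal. That is, suppose that the curve $t\mapsto g_{\sigma^n(\ra)}(F^n(t))$, $t>t_0$, has a lift under $\Ek^n$ that agrees with $g_{\ra}$ for large $t$. Then $t_{\ra}^\kappa\le t_0$, and the lift is $g_{\ra}$.
\end{enumerate}
For every bounded address $\s$ and every $\tau>0$, there is exactly one parameter $\kappa=\kappa(\tau)$ with $g^\kappa_{\s}(\tau)=\kappa$. The map $\tau\mapsto\kappa(\tau)$ is a curve, the \emph{parameter ray} at address $\s$. \hfill$\square$
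\end{prop}

From now on, we fix a bounded address $\s$ and a compact interval $T\subset(0,\infty)$. For $\tau\in T$, we set
\[ \kappa:=\kappa(\tau),\qquad f:=f_\tau:=\Ek,\qquad \xi_j:=f^j(\kappa),\qquad a_j:=s_{j+1}, \]
and write $X^N=X^N_\tau$ for $X^N_\kappa$. \emph{All constants and estimates below are uniform in $\tau\in T$.} By Proposition \ref{prop:rays},
\begin{equation}\label{eq:xi}
 \xi_j=F^j(\tau)+2\pi ia_j+o(1)\qquad\text{as }j\to\infty.
\end{equation}
Hence the product
\[ c:=\prod_{j\ge1}\frac{1+F^j(\tau)}{\xi_j-\kappa} \]
converges to a nonzero continuous function of $\tau$. We fix a continuous choice of $\arg c$ on $T$.

We have $\log(F^k)'(t)=\sum_{j<k}F^j(t)$. So if $t$ belongs to a fixed compact subset of $(0,\infty)$ and $k$ is large, then
\begin{equation}\label{eq:der}
 1+F^k(t)\le(F^k)'(t)\le\bigl(1+F^k(t)\bigr)^2.
\end{equation}

\begin{lem}[Pulling Back along the Singular Orbit]\label{lem:pullback}
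Let $B\ge2\pi\max|a_j|+1$ and $0<\eta<1/2$. There are $\eps>0$ and integers $j_1<k_0$ such that the following holds for $k\ge k_0$. The branch $\Psi_k$ of $f^{-k}$ with $\Psi_k(\xi_k)=\kappa$ extends to the closed $B$-neighborhood of $F^k([\tau-\eps,\tau+\eps])$. Let
\[ |t-\tau|\le\eps,\quad x:=F^k(t),\quad D:=(F^k)'(t),\quad|\zeta-x|\le B,\quad \zeta_j:=f^j(\Psi_k(\zeta)). \]
Then:
\begin{enumerate}
\item[(a)] $|\zeta_j-\xi_j|\le1$ for $j\le j_1$, and $|\zeta_j-F^j(t)-2\pi ia_j|\le1/2$ for $j_1\le j<k$. Moreover, $|\im\zeta_j-\im\xi_j|\le1$ for all $j<k$.
\item[(b)] $\Psi_k'(\zeta)=c(1+\theta_0)/D$, where $|\theta_0|\le\eta$.
\item[(c)] With $\omega:=\zeta-x-\xi_k+F^k(\tau)$, there are $|\theta_1|,|\theta_2|\le\eta$ such that
\[ \Psi_k(\zeta)-\kappa=c\bigl((1+\theta_1)(t-\tau)+(1+\theta_2)\,\omega/D\bigr). \]
\end{enumerate}
\end{lem}
\begin{proof}
We take $\eps<\frac12\min T$ and write $t_j:=F^j(t)$. Set
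\[ \lambda_j(w):=\Log(w-\kappa)+2\pi ia_j. \]
For large $j$, we have $\lambda_j(\xi_{j+1})=\xi_j$ by \eqref{eq:xi}. If $|w-t_{j+1}|\le B$, then $\lambda_j(w)=t_j+2\pi ia_j+O(1/t_{j+1})$. So if $j_1$ is large, we can define $\zeta_k:=\zeta$ and $\zeta_j:=\lambda_j(\zeta_{j+1})$ for $j_1\le j<k$, and these points satisfy the second estimate in (a).

We claim that $\zeta_{j_1}\to\xi_{j_1}$ as $\eps\to0$ and $k\to\infty$. Indeed, for any fixed $j>j_1$ we eventually have $|\zeta_j-\xi_j|\le2$. The maps $\lambda_i$ contract by a factor of at least $2$ on the half plane $\{\re w\ge|\kappa|+2\}$, so $|\zeta_{j_1}-\xi_{j_1}|\le2^{1+j_1-j}$. We can therefore continue with the local branch of $f^{-j_1}$ that takes $\xi_{j_1}$ to $\kappa$. This defines $\Psi_k$, makes $\zeta_j$ as close to $\xi_j$ as we wish for $j\le j_1$, and proves (a).

Next,
\[ \Psi_k'(\zeta)\,D=\prod_{j=1}^k\frac{1+t_j}{\zeta_j-\kappa}. \]
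The factors with $j>j_1$ are $1+O(1/t_j)$. If $j_1$ was chosen large enough, their product is close to $1$, and so is the corresponding tail of the product defining $c$. The factors with $j\le j_1$ are close to those of $c$ when $\eps$ is small and $k_0$ is large. This proves (b).

For (c), integrate (b) along the horizontal segment from $\xi_k$ to $\xi_k+x-F^k(\tau)$, and then along the segment from there to $\zeta$.
\end{proof}

By (a) and (b), the limit
\[ \gamma(t):=\lim_{k\to\infty}\Psi_k\bigl(F^k(t)+2\pi ia_k\bigr),\qquad|t-\tau|\le\eps, \]
exists uniformly. It does not change if the arguments of $\Psi_k$ are replaced by any points within distance $B$ of $F^k(t)$. By (c) and (a),
\begin{equation}\label{eq:gamma}
\begin{gathered}
 \gamma(t)-\kappa=c(1+\theta)(t-\tau)\quad\text{with }|\theta|\le\eta,\\
 |f^j(\gamma(t))-F^j(t)-2\pi ia_j|\le1/2\quad\text{for }j\ge j_1.
\end{gathered}
\end{equation}
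In particular, $\gamma$ is injective. For $t\ge\tau$ we have $\gamma(t)=g_{\s}(t)$, since $g_{\s}(t)=\Psi_k(g_{\sigma^k(\s)}(F^k(t)))$ by continuation from $t=\tau$.

\subsection*{The dynamic partition}
Let $\Gamma:=g_{\s}([\tau,\infty))$. The point $g_{\s}(t)$ depends continuously on $(\tau,t)$ for $t\ge\tau$, because it is obtained by lifting a curve as in Proposition \ref{prop:rays}\,(b). The continuous argument of $g_{\s}(t)-\kappa$ that tends to $0$ as $t\to\infty$ is bounded by a constant $A$. This follows from \eqref{eq:gamma} for $t$ near $\tau$, from Proposition \ref{prop:rays}\,(b) for large $t$, and from compactness in between.

Thus $f^{-1}(\Gamma)$ consists of curves
\[ \Gamma_j\subset\{|\im z-2\pi j|\le A\},\qquad j\in\Z, \]
which run from real part $-\infty$ to real part $+\infty$ and move continuously with $\tau$. Let $S_j$ be the open strip between $\Gamma_j$ and $\Gamma_{j+1}$, and let $\Phi_j:\C\setminus\Gamma\to S_j$ be the inverse of $f|_{S_j}$. A point $z$ has \emph{itinerary} $u_0u_1\dots$ if $z_n\in S_{u_n}$ for all $n$.

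The curves $f^j(\Gamma)$ are pairwise disjoint or nested, and tend to $\infty$ as $j\to\infty$. So $\Omega:=\C\setminus\bigcup_{j\ge0}f^j(\Gamma)$ is a domain, and $\Phi_j(\Omega)\subset\Omega$.

\begin{lem}[Bounded Orbits]\label{lem:bounded}
A point $z$ with bounded orbit has a bounded itinerary $u_0u_1\dots$, which it shares with no other such point. For every $y\in\Omega$, we have $\Phi_{u_0}\circ\dots\circ\Phi_{u_{n}}(y)\to z$.
\end{lem}
\begin{proof}
The closure of the orbit is compact and invariant, so it contains no escaping points. Hence it lies in $\Omega$ and avoids the curves $\Gamma_j$. No $\Phi_j:\Omega\to\Omega$ is surjective, so each strictly contracts the hyperbolic metric of $\Omega$. The finitely many branches that occur contract uniformly on every bounded hyperbolic neighborhood of the orbit. Both claims follow.
\end{proof}

\section{A Folding Model}\label{sec:model}

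For $k\ge1$ and $x>0$, we define
\begin{equation}\label{eq:Y}
 Y_k(x):=\min\bigl\{-\log|F^{-k}(x)-\tau|,\ F^{-1}(x)\bigr\}.
\end{equation}

\begin{defn}[Model Orbits]
A \emph{model orbit} for the potential $\tau$ consists of a finite or infinite increasing sequence of integers starting with $0$, called \emph{stops}, together with an integer $b_n$ and a number $x_n>0$ for each stop $n$. Consecutive stops $n<m$ are joined by one of the following two kinds of \emph{steps}.
\begin{enumerate}
\item[(a)] A \emph{straight step}: $b_n$ is even, $m=n+1$ and $x_n=F^{-1}(x_m)$.
\item[(b)] A \emph{fold}: $b_n$ is odd, $m=n+2+k$ with $k\ge1$, $b_m\ne2a_k$ and
\[ x_n=F^{-1}(Y_k(x_m)). \]
A fold also carries an integer $v$, which is even if $b_m>2a_k$ and odd if $b_m<2a_k$.
\end{enumerate}
If there is a last stop $n$, it is followed by a \emph{terminal step}. Here $b_n$ is odd, and the step carries an even integer $v$ and a number $t>0$, $t\ne\tau$, with
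\[ x_n=F^{-1}(-\log|t-\tau|). \]
The integers $b_n$ and $v$ are called \emph{labels}. The stops and labels together form the \emph{code} of the orbit.
\end{defn}

The pair $(x_n,b_n)$ represents a point near $x_n+\pi ib_n$. In a fold, the orbit jumps to the left, at a height recorded by $v$, and then follows the singular orbit for $k$ iterates. In a terminal step, it follows the address $\s$ forever. Note that $x_m\ge F(x_n)$ for consecutive stops, and that the possible codes depend only on $\s$.

\begin{prop}[Change of Potential]\label{prop:phi}
There are $Y_*>0$ and increasing homeomorphisms $\varphi_{\tau,\tau'}$ of $(0,\infty)$, for $\tau,\tau'\in T$, with the following properties.
\begin{enumerate}
\item[(a)] $\varphi_{\tau,\tau'}$ commutes with $F$ and takes $\tau$ to $\tau'$.
\item[(b)] $\varphi_{\tau,\tau'}(\tau\pm e^{-Y})=\tau'\pm\exp(-\varphi_{\tau,\tau'}(Y))$ for all $Y\ge Y_*$.
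\item[(c)] $\varphi_{\tau',\tau''}\circ\varphi_{\tau,\tau'}=\varphi_{\tau,\tau''}$, and $\varphi_{\tau,\tau'}(x)$ is continuous in $(\tau',x)$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $\alpha_\tau:=(\tau+F^{-1}(\tau))/2$. The interval $I_\tau:=[\alpha_\tau,F(\alpha_\tau)]$ is a fundamental domain for $F$, with $\tau$ in its interior. Choose a large integer $K$ and set $Y_\tau:=F^K(\alpha_\tau)$, so that $J_\tau:=[\tau-e^{-Y_\tau},\tau+e^{-Y_\tau}]$ lies in the interior of $I_\tau$.

Consider the space of continuous nondecreasing surjections $\psi:I_\tau\to I_{\tau'}$. It is complete in the uniform metric. Each $\psi$ extends uniquely to a self-map of $(0,\infty)$ that commutes with $F$, and then $\psi(Y_\tau)=Y_{\tau'}$. Define a new element $\mathcal T\psi$ of the space by $\mathcal T\psi(\tau):=\tau'$ and
\[ \mathcal T\psi(\tau\pm e^{-Y}):=\tau'\pm e^{-\psi(Y)}\qquad(Y\ge Y_\tau), \]
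extended affinely to the two components of $I_\tau\setminus J_\tau$.

Every $Y\ge Y_\tau$ has the form $F^j(y)$ with $y\in I_\tau$ and $j\ge K$, and then $e^{-\psi(Y)}=\exp(-F^j(\psi(y)))$. By \eqref{eq:der}, the functions $\exp(-F^j)$ with $j\ge K$ are $\frac12$-Lipschitz on $I_{\tau'}$ if $K$ is large. So $\mathcal T$ is a contraction. Let $\varphi_{\tau,\tau'}$ be the extension of its fixed point. It satisfies (a), and (b) with $Y_*:=\max_\tau Y_\tau$.

The construction respects composition, that is, $\mathcal T(\psi'\circ\psi)=\mathcal T\psi'\circ\mathcal T\psi$. The composition rule in (c) thus follows from uniqueness of the fixed point. So does $\varphi_{\tau,\tau}=\mathrm{id}$, and hence all the maps are homeomorphisms. Finally, the iterates of the affine map $I_\tau\to I_{\tau'}$ under $\mathcal T$ are continuous in $(\tau',x)$ and converge uniformly.
\end{proof}

By (a), $\varphi_{\tau,\tau'}(x)\to\infty$ as $x\to\infty$, uniformly in $\tau$ and $\tau'$.

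\begin{cor}[The Model is Independent of the Potential]\label{cor:model}
Consider a model orbit for $\tau$ with $x_0\ge Y_*$. Apply $\varphi_{\tau,\tau'}$ to all numbers $x_n$, and to $t$ if there is a terminal step. The result is a model orbit for $\tau'$ with the same code.
\end{cor}
\begin{proof}
Write $\varphi:=\varphi_{\tau,\tau'}$. In a fold, both terms in the minimum \eqref{eq:Y} are at least $F(x_n)\ge Y_*$. By (b), we have $\varphi(-\log|t-\tau|)=-\log|\varphi(t)-\tau'|$ whenever $-\log|t-\tau|\in[Y_*,\infty]$. Since $\varphi$ is increasing and commutes with $F$, all the defining relations are preserved.
\end{proof}

\section{Shadowing}\label{sec:shadow}

To a step from $n$ to $m$, we associate a real map $\ell$ with $x_n=\ell(x_m)$, and a branch $L$ of $f^{n-m}$. For a straight step, these are
\[ \ell:=F^{-1}\qquad\text{and}\qquad L(\zeta):=\Log(\zeta-\kappa)+\pi ib_n. \]
For a fold, they are
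\[ \ell:=F^{-1}\circ Y_k\qquad\text{and}\qquad L(\zeta):=\log\bigl(\log(\Psi_k(\zeta)-\kappa)-\kappa\bigr). \]
Here the inner logarithm is to have its imaginary part in the interval
\begin{equation}\label{eq:v}
 \bigl(\arg c+v\pi-1,\ \arg c+(v+1)\pi+1\bigr),
\end{equation}
and the outer one within distance $1$ of $\pi b_n$. To a terminal step, we associate the \emph{terminal point} $\log(\log(\gamma(t)-\kappa)-\kappa)$, with the same choice of branches. Let
\[ Q(x,b,r):=\{\zeta\in\C:|\re\zeta-x|\le r,\ |\im\zeta-\pi b|\le1\}. \]

\begin{lem}[Comparing One Step]\label{lem:step}
For every $N$, there is $R(N)\ge Y_*$ with the following property. Consider a straight step or fold whose labels, including $b_m$, are bounded by $N$, and let $\ell(x)\ge R(N)$. Then $\ell$ is $\frac12$-Lipschitz on $[x-10,x+10]$, and $L$ is defined and $\frac12$-Lipschitz on $Q(x,b_m,10)$. On this rectangle,
\begin{equation}\label{eq:step}
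 |\re L(\zeta)-\ell(\re\zeta)|\le1\qquad\text{and}\qquad|\im L(\zeta)-\pi b_n|\le1.
\end{equation}
For a terminal step with labels bounded by $N$ and $x_n\ge R(N)$, the terminal point is defined and belongs to $Q(x_n,b_n,1)$.
\end{lem}
\begin{proof}
For straight steps, this is immediate. For a fold, we apply Lemma \ref{lem:pullback} with $B\ge\pi N+11$ and with $\eta$ small in terms of $B$. If $Y_k(x)$ is large, then $F^{-k}(x)$ is close to $\tau$ and $x$ is large, so $k$ is large as well. Hence the lemma applies throughout $Q(x,b_m,10)$.

The function $Y_k$ is $1$-Lipschitz on $[x-10,x+10]$. To see this, consider a point $x'=F^k(t)$ at which the first term of \eqref{eq:Y} is the smaller one. Then $|t-\tau|\ge1/(1+x')$, and the derivative of this term has modulus $1/(|t-\tau|(F^k)'(t))\le1$ by \eqref{eq:der}. The second term is clearly $1$-Lipschitz. Thus $Y_k$ is large on the whole interval, and $\ell$ has small Lipschitz constant.

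Now let $\zeta\in Q(x,b_m,10)$. Define $t$, $D$ and $\omega$ as in Lemma \ref{lem:pullback}, with $\re\zeta$ in place of $x$, and set
\[ Y:=Y_k(\re\zeta)\qquad\text{and}\qquad W:=t-\tau+\omega/D. \]
By \eqref{eq:xi}, $\im\omega=\im\zeta-\im\xi_k$ has the sign of $b_m-2a_k$ and modulus greater than $2$, while $|\omega|\le2B$. So $|W|\ge2/D$, and $|W|$ is comparable to $|t-\tau|+1/D$, with constants depending only on $B$. As $\eta$ is small, Lemma \ref{lem:pullback}\,(c) gives
\[ \Psi_k(\zeta)-\kappa=cW(1+\theta),\qquad|\theta|\le1/2. \]
The point $W$ lies in the upper half plane if $v$ is even, and in the lower half plane if $v$ is odd. Hence there is a continuous branch of $\log(\Psi_k-\kappa)$ with imaginary part in \eqref{eq:v}. Denote its real part by $-\tilde Y$.

By definition, $e^{-Y}=\max\{|t-\tau|,1/(1+\re\zeta)\}$. So \eqref{eq:der} shows that $e^{-2Y}/C\le|W|\le Ce^{-Y}$, that is,
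\begin{equation}\label{eq:depth}
 Y-C\le\tilde Y\le2Y+C.
\end{equation}
The inner logarithm thus lies far to the left and has bounded imaginary part. As $Y\to\infty$, we get
\[ L(\zeta)=\log\tilde Y+\pi ib_n+o(1),\qquad\text{while}\qquad\ell(\re\zeta)=\log(1+Y). \]
Since $\log2<1$, this proves \eqref{eq:step}. By Lemma \ref{lem:pullback}\,(b), we also have $|L'(\zeta)|\le C/(D|W|\tilde Y)\le C/\tilde Y$, which is small.

The claim about terminal steps follows in the same way from \eqref{eq:gamma}.
\end{proof}

We take $R(N)$ to be nondecreasing in $N$. A model orbit is \emph{large} if, for some $N$, its labels are bounded by $N$ and $x_0\ge R(N)$. The lemma then applies to each of its steps, and shows that
\begin{equation}\label{eq:nest}
 L\bigl(Q(x_m,b_m,r)\bigr)\subset Q(x_n,b_n,r)\qquad\text{for }2\le r\le10.
\end{equation}
We say that $z$ \emph{follows} a large model orbit if
\begin{itemize}
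\item $z_n\in Q(x_n,b_n,2)$ for every stop $n$,
\item $z_n=L(z_m)$ for every step from $n$ to $m$, and
\item $z_n$ is the terminal point, if $n$ is the last stop.
\end{itemize}

\begin{prop}[Model Orbits and True Orbits]\label{prop:shadow}\
\begin{enumerate}
\item[(a)] Every large model orbit is followed by exactly one point. The orbit of this point is unbounded and has bounded imaginary parts.
\item[(b)] No point follows two different large model orbits.
\item[(c)] For every $N$, there are $N'$ and $R'$ such that every $z\in X^N$ with $\re z\ge R'$ follows a large model orbit with labels bounded by $N'$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) If there is a terminal step, pull back the terminal point. Otherwise, \eqref{eq:nest} gives a nested sequence of compact subsets of $Q(x_0,b_0,2)$ whose diameters tend to $0$. The imaginary parts between stops are bounded by \eqref{eq:v}, Lemma \ref{lem:pullback}\,(a) and \eqref{eq:gamma}. The orbit is unbounded because $x_n\to\infty$, or because $\gamma(t)$ escapes.

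(b) The code can be read off from the orbit of $z$. Indeed, $b_n$ is determined by $\im z_n$. If $b_n$ is odd, then $k$ is the first $j$ with
\[ |\im z_{n+2+j}-\im\xi_j|>2, \]
and the step is terminal if there is no such $j$. (For $j<k$, this difference is at most $1$.) Given its parity, $v$ is determined by $\im z_{n+1}$, since the interval \eqref{eq:v} is shorter than $2\pi$.

Two model orbits followed by $z$ thus have the same code, and their values differ by at most $4$ at each stop. If there are infinitely many stops, they agree because the maps $\ell$ contract. Otherwise they agree because $\gamma$ is injective.

(c) Suppose that $w\in X^N$ and that $\re w$ is large. Then $\im w$ is close to $\pi b(w)$ for an integer $b(w)$, and
\[ \re f(w)=(-1)^{b(w)}e^{\re w}+O(1). \]
If $b(w)$ is even, then $w=\Log(f(w)-\kappa)+\pi ib(w)$, and
\begin{equation}\label{eq:straight}
 |\re w-F^{-1}(\re f(w))|\le1/2.
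\end{equation}

We construct the code inductively. Let $n$ be a stop with $\re z_n\ge R'$, and set $b_n:=b(z_n)$. If $b_n$ is even, we take a straight step.

Suppose that $b_n$ is odd, and write $w_j:=z_{n+2+j}$. Let $\eps$, $j_1$ and $k_0$ be as in the proof of Lemma \ref{lem:step}, and fix a large integer $j_2>k_0$, depending only on $N$. If $R'$ is large, then $w_0$ is so close to $\kappa$ that $w_j$ is very close to $\xi_j$ for all $j\le j_2$. Let $k\in(j_2,\infty]$ be the first index after $j_2$ with $b(w_k)\ne2a_k$.

Let $i$ be an integer with $j_2\le i\le k$, and set $t_i:=F^{-i}(\re w_i)$. Backward induction using \eqref{eq:straight} gives
\begin{equation}\label{eq:ti}
 |F^j(t_i)-\re w_j|\le1\qquad\text{for }j_2\le j\le i.
\end{equation}
Taking $j=j_2$, we see that $|t_i-\tau|\le\eps$, provided that $j_2$ is large. Moreover, $w_0=\Psi_i(w_i)$, since $w_j=\lambda_j(w_{j+1})$ for $j_1\le j<i$ and $w_0$ is close to $\kappa$.

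If $k<\infty$, we take a fold to $m:=n+2+k$. The estimates leading to \eqref{eq:depth} apply to $\zeta=z_m$. They show that $\im z_{n+1}$ lies in the interval \eqref{eq:v} for a suitable $v$ of the required parity, so that $z_n=L(z_m)$. They also show that $Y_k(\re z_m)$ is large, because $\tilde Y=-\re z_{n+1}$ is large. Hence $|\re z_n-\ell(\re z_m)|\le1$. Since $\ell\le F^{-2}$, we have $\re z_m\ge R'$, and the induction continues.

If $k=\infty$, then by \eqref{eq:ti} the numbers $t_i$ converge to some $t$, and $w_0=\gamma(t)$. As $f$ omits $\kappa$, we have $t\ne\tau$. We take a terminal step with this $t$. For a suitable even $v$, its terminal point is $z_n$.

All labels are bounded by some $N'$ that depends only on $N$. If $R'$ is large, then Lemma \ref{lem:step} shows that each map $\ell$ takes $[\re z_m-2,\re z_m+2]$ into $[\re z_n-2,\re z_n+2]$. We obtain the numbers $x_n$ by pulling back from the terminal step if there is one, and by intersecting nested intervals otherwise.
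\end{proof}

If $z$ follows a large model orbit, then so does $z_n$ for every stop $n$, namely the corresponding tail. After a terminal step at $n$, the points $z_{n+2+j}$ with $j$ large follow model orbits that have only straight steps, with initial value $F^j(t)$ and labels $2a_j,2a_{j+1},\dots$. This follows from \eqref{eq:gamma}.

\section{Construction of the Conjugacy}\label{sec:conj}

We now let the potential vary. Take a model orbit for some $\tau_0\in T$ and transfer it to all $\tau\in T$ by Corollary \ref{cor:model}. Suppose that all the resulting orbits are large, for the same $N$, and let $z(\tau)$ be the points that follow them. Then $z(\tau)$ is continuous in $\tau$, by Proposition \ref{prop:phi}\,(c) and since the limits that define it are uniform. We call such a path \emph{basic}.

A \emph{trajectory} is a continuous path $z:T\to\C$ such that $z_p(\tau):=f_\tau^p(z(\tau))$ is basic for some $p\ge0$. The forward images of a trajectory are trajectories. For every $t\ge\tau_0$, the path
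\begin{equation}\label{eq:raytraj}
 \tau\mapsto g^{\kappa(\tau)}_{\s}(\varphi_{\tau_0,\tau}(t))
\end{equation}
is a trajectory, by Proposition \ref{prop:rays}. For $t=\tau_0$, it is the path $\tau\mapsto\kappa(\tau)$.

\begin{lem}[Trajectories]\label{lem:traj}\
\begin{enumerate}
\item[(a)] Two trajectories that agree at one value of $\tau$ are equal.
\item[(b)] For all $N$ and $M$, there is $M'$ with the following property. If $\tau_0\in T$, $z\in X^N_{\tau_0}$ and $\re z\ge M'$, then there is a basic path with $z(\tau_0)=z$, and $\re z(\tau)\ge M$ for all $\tau$.
\item[(c)] If $z\in X^N_{\tau_0}$ has unbounded orbit, then there is a trajectory with $z(\tau_0)=z$.
\item[(d)] Every trajectory stays in one strip $S_j$ or on one curve $\Gamma_j$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $z$ be the common point, at $\tau=\tau_0$. We first find a time $p$ at which both trajectories are basic. Call $p$ a turning time if $\re z_p>M$ and $\re z_{p+1}<0$, where $M$ is a large constant. By Lemma \ref{lem:pullback}\,(a), for either trajectory the late turning times are exactly the late stops with odd label. If there are infinitely many turning times, we can take any sufficiently late one. Otherwise, every sufficiently large $p$ will do.

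By Proposition \ref{prop:shadow}\,(b), the two basic paths come from the same model orbit, so they are equal. The set of $\tau$ at which the two trajectories agree is closed. It is also open, since $f_\tau^p$ is locally injective.

(b) This follows from Proposition \ref{prop:shadow}\,(c), because $\varphi_{\tau_0,\tau}(x)\to\infty$ uniformly as $x\to\infty$.

(c) Some $z_p$ has large real part, and lies on a basic path by (b). Suppose that $j\ge1$ and that we have found a trajectory $z_j(\tau)$ through $z_j$. Since $z_j\ne\kappa(\tau_0)$, part (a) shows that $z_j(\tau)\ne\kappa(\tau)$ for all $\tau$. A continuous logarithm of $z_j(\tau)-\kappa(\tau)$ then gives a trajectory through $z_{j-1}$.

(d) The trajectories \eqref{eq:raytraj} fill out $\Gamma$ for every $\tau$. So by (a), $z_1(\tau)$ belongs to $\Gamma$ either for all $\tau$ or for none. The claim follows by continuity.
\end{proof}

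\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa=\kappa(\tau_0)$ and $\kappa'=\kappa(\tau_1)$, where $\tau_0,\tau_1\in T$. If $z\in X_\kappa$ has unbounded orbit, we set $h(z):=z(\tau_1)$, using the trajectory through $z$. By Lemma \ref{lem:traj}, this defines a bijection between the points of $X_\kappa$ and $X_{\kappa'}$ with unbounded orbits. It conjugates the dynamics and takes $\kappa$ to $\kappa'$. By part (d) of the lemma, it changes imaginary parts by at most $2A+2\pi$.

\smallskip
\emph{Step 1: Continuity at unbounded orbits.}
Let $z^i\to z$ in $X^N_\kappa$, where $z$ has unbounded orbit. Choose $p$ such that $\re z_p$ is large and the model orbit $(x_n)$ followed by $z_p$ has no terminal step. (If it has one, we replace $p$ by a later time.) For large $i$, the point $z_p^i$ lies on a basic path, with a model orbit $(x_n^i)$.

Let $n_0<n_1<\dots$ be the stops of $(x_n)$, and fix $J$. The proof of Proposition \ref{prop:shadow}\,(b) shows that, for large $i$, the two codes agree up to the stop $n_J$. Also $|x^i_{n_J}-x_{n_J}|\le5$. By Lemma \ref{lem:step},
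\[ |x^i_{n_j}-x_{n_j}|\le5\cdot2^{j-J}\qquad\text{for }j\le J. \]
As $J$ is arbitrary, $x_n^i\to x_n$ at every stop $n$. Hence $\varphi_{\tau_0,\tau}(x^i_n)\to\varphi_{\tau_0,\tau}(x_n)$ uniformly in $\tau$.

Fix $J$ again. For large $i$ and all $\tau$, both $z^i_{p+n_J}(\tau)$ and $z_{p+n_J}(\tau)$ lie in the rectangle $Q(\varphi_{\tau_0,\tau}(x_{n_J}),b_{n_J},3)$, whose diameter is less than $7$. Pulling back with \eqref{eq:nest}, we get
\[ |z^i_p(\tau)-z_p(\tau)|\le7\cdot2^{-J}. \]
So $z^i_p(\tau)\to z_p(\tau)$ uniformly on $T$. For $1\le j\le p$, the function $z_j(\tau)-\kappa(\tau)$ is bounded away from $0$, and $z^i_{j-1}\to z_{j-1}$. Uniform convergence therefore passes from time $j$ to time $j-1$. In particular, $h(z^i)\to h(z)$.

\smallskip
\emph{Step 2: Extension to bounded orbits.}
Let $z$ have bounded orbit and itinerary $u_0u_1\dots$. Suppose that $z^i\to z$ in some $X^N_\kappa$, where the $z^i$ have unbounded orbits. Choose $M$ larger than all $\re z_n+1$. For each $n$ and all large $i$, we have $\re z^i_n<M$ and $z^i_n\in S_{u_n}$. Apply Lemma \ref{lem:traj}\,(b) at the potential $\tau_1$, together with part (d). We obtain a number $M'$, independent of $n$, such that
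\begin{equation}\label{eq:bd}
 \re h(z_n^i)<M'\quad\text{and}\quad h(z_n^i)\in S_{u_n}\qquad\text{for all large }i.
\end{equation}
Hence the sequence $h(z_1^i)$ is bounded, and each of its limit points has bounded orbit under $E_{\kappa'}$. Such an orbit avoids the curves $\Gamma_j$, so its itinerary is $u_1u_2\dots$. By Lemma \ref{lem:bounded}, there is only one such point. Applying $\Phi_{u_0}$, we conclude that $h(z^i)$ converges to a point with bounded orbit and itinerary $u_0u_1\dots$.

Sequences $z^i$ as above exist. Indeed, let $y$ follow a large model orbit with only straight steps, whose labels all equal one even integer different from every $2a_j$. Then $y\in\Omega$, and by Lemma \ref{lem:bounded} we can take $z^i:=\Phi_{u_0}\circ\dots\circ\Phi_{u_i}(y)$.

We may thus define $h(z)$ to be the unique point with bounded orbit under $E_{\kappa'}$ that has the same itinerary as $z$. By symmetry, $h$ is now a bijection $X_\kappa\to X_{\kappa'}$. It conjugates the dynamics, and $h(X^N_\kappa)\subset X^{N'}_{\kappa'}$ with $N':=N+2A+2\pi$.

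\smallskip
\emph{Step 3: Conclusion.}
To prove continuity at a point $z$ with bounded orbit, it remains to consider $z^i\to z$ in $X_\kappa^N$ where the $z^i$ have bounded orbits. By Proposition \ref{prop:shadow}\,(a) and (c), the real parts of all bounded orbits in $X^{N'}_{\kappa'}$ have a common upper bound. So \eqref{eq:bd} holds again, and the argument of Step 2 gives $h(z^i)\to h(z)$.

Thus $h$ is continuous on each $X_\kappa^N$. By symmetry, $h^{-1}$ is continuous on each $X^{N'}_{\kappa'}$. As these sets are closed, $h(X_\kappa^N)$ is closed as well.
\end{proof}

\section{Dynamic Rays and Devaney's Continua}\label{sec:cons}

A homeomorphism between closed subsets of $\C$ is proper. So the restriction of $h$ to $X^N_\kappa$ extends continuously to $\infty$, and so does its inverse.

\begin{proof}[Proof of Corollary \ref{cor:rays}]
Write $\varphi:=\varphi_{\tau_0,\tau_1}$. The curves $\Gamma_j$ are dynamic rays, so no other ray meets them. Since $\ra$ is bounded, $g^\kappa_{\ra}$ and its forward images therefore lie in finitely many of the closed strips $\overline{S_j}$. Hence the closure of $g^\kappa_{\ra}$ is contained in some $X_\kappa^N$.

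For large $t$, the point $g^\kappa_{\ra}(t)$ follows the model orbit with only straight steps, values $F^n(t)$ and labels $2r_{n+1}$. So
\begin{equation}\label{eq:hray}
 h(g^\kappa_{\ra}(t))=g^{\kappa'}_{\ra}(\varphi(t))
\end{equation}
for large $t$, and the same holds uniformly for all shifts of $\ra$. Now let $t_0>t^\kappa_{\ra}$, and let $n$ be large. On $(\varphi(t_0),\infty)$, the curve $h\circ g^\kappa_{\ra}\circ\varphi^{-1}$ is a lift of $g^{\kappa'}_{\sigma^n(\ra)}\circ F^n$ under $E^n_{\kappa'}$. By Proposition \ref{prop:rays}\,(c), equation \eqref{eq:hray} holds for all $t>t_{\ra}^\kappa$.

By symmetry, $h$ maps $g^\kappa_{\ra}$ onto $g^{\kappa'}_{\ra}$, preserving the direction of parametrization. Since $h$ is a homeomorphism of $X_\kappa^N\cup\{\infty\}$ onto its image, it identifies the two accumulation sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:devaney}]
Let $\s=000\dots$. By symmetry and the uniqueness in Proposition \ref{prop:rays}, the parameter ray at address $\s$ is real. It contains every $\kappa>-1$, since for these parameters $[\kappa,\infty)$ is part of $g_{\s}$. The strips of the dynamic partition are $S_j=\{2\pi j<\im z<2\pi(j+1)\}$.

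We claim that $h$ preserves each line $\{\im z=j\pi\}$ and each open strip between two consecutive such lines. If $z$ lies on one of the lines, then $z_n$ is real for $n\ge1$ and tends to $+\infty$. For large $p$, the point $z_p$ follows a model orbit with only straight steps and all labels zero, so the basic path through $z_p$ is real. A continuous logarithm of a nonvanishing real function has constant imaginary part. By backward induction, the trajectory through $z$ stays on its line.

By Lemma \ref{lem:traj}\,(a), no other trajectory meets these lines. This proves the claim for points with unbounded orbits. For a point $z\in S_j$ with bounded orbit, the half of $S_j$ that contains $z$ is determined by the sign of $\im z_1$, and hence by the itinerary. So the claim holds for these points too.

It follows that $h:\Lambda_\kappa\to\Lambda_{\kappa'}$ is a conjugating homeomorphism, which extends to the closures in $\Ch$. Devaney compactifies $\Lambda_\kappa$ differently, by adjoining a backward orbit of the singular value at infinity, together with its limit. This is the closure of $\Lambda_\kappa$ under the embedding $z\mapsto(z_0,z_1,\dots)$ into $\Ch^{\mathbb N}$; the added points are $(\infty,\dots,\infty,\kappa,\xi_1,\dots)$ and $(\infty,\infty,\dots)$. Applying $h$ in each coordinate gives a homeomorphism between the compactifications.
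\end{proof}

Our results suggest the following questions.
\begin{enumerate}
\item Is there a similar folding model for postsingularly finite exponential maps? In that case, an orbit that passes close to the singular value can return to a bounded region and stay there. So the separation into bounded orbits and large model orbits is no longer available.
\item Can one characterize, in terms of $\s$ and $\ra$, the rays in Corollary \ref{cor:rays} that land?
\item Does the restriction of $h$ to $X_\kappa^N$ extend to a homeomorphism of the plane?
\end{enumerate}

\end{document}
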